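\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Extremely closed nilpotent subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

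\begin{abstract}
A subgroup $H$ of a finite group $G$ is extremely closed if it is self-normalizing in $\la H,H^g\ra$ for every $g\in G$. Tong-Viet proved a $Z^*$-type theorem for extremely closed abelian $p$-subgroups. We characterize all extremely closed $p$-subgroups, for every prime $p$. We also prove that a nilpotent subgroup of odd order is extremely closed if and only if it is self-normalizing in its normal closure. This equivalence fails for every nilpotent group of even order, and for the Frobenius group of order $21$.
\end{abstract}

\maketitle

\section{Introduction}

Several basic theorems on finite groups recover the normal closure of an element or subgroup from its interaction with one conjugate at a time. The Baer--Suzuki theorem is of this kind, and so is Glauberman's $Z^*$-theorem \cite{Gl}. Following Tong-Viet \cite{TV}, a subgroup $H$ of a finite group $G$ is called \emph{extremely closed} in $G$ if
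\[
\la H,H^g\ra\cap N_G(H)=H\quad\text{for all } g\in G.
\]
The main theorem of \cite{TV} says that if $H$ is an extremely closed \emph{abelian} $p$-subgroup, then $G=N_G(H)O_{p'}(G)$. For odd $p$, it is deduced there that $\la H^G\ra\cap N_G(H)=H$. Earlier results in this direction include Fischer's theorem on classes in which any two elements generate a Frobenius group \cite{Fi}, and theorems on the fixed points of coprime operator groups of odd order, due to Flavell \cite{Fl} for solvable groups and to Flavell and Robinson \cite{FR} for cyclic operator groups.

The factorization $G=N_G(H)O_{p'}(G)$ does not extend to non-abelian $H$, as a Sylow $3$-subgroup of $C_3\wr\Alt_4$ shows. Our first result is that the second conclusion does extend, and that $H$ need not even be a $p$-group. Recall that a \emph{Carter subgroup} is a nilpotent self-normalizing subgroup.

\begin{theorem}\label{th1}
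Let $H$ be a nilpotent subgroup of odd order of a finite group $G$. Then $H$ is extremely closed in $G$ if and only if $\la H^G\ra\cap N_G(H)=H$, that is, if and only if $H$ is a Carter subgroup of $\la H^G\ra$.
\end{theorem}

\begin{corol}\label{cor1}
Let $H$ be an extremely closed nilpotent subgroup of odd order of a finite group $G$, and let $L=\la H^G\ra$. Then $G=N_G(H)L$ and $G/L\cong N_G(H)/H$. Each non-abelian composition factor of $L$ is isomorphic to $\LL_2(3^n)$ with $n\geq3$ odd, and $L$ is solvable if $3\nmid|H|$.
\end{corol}

For an abelian $p$-group $H$ with $p$ odd, Theorem \ref{th1} and Burnside's normal $p$-complement theorem give back the results of \cite{TV} quoted above. Neither hypothesis on $H$ in Theorem \ref{th1} can be omitted. The first example below is a small variation of \cite[Example 2]{TV}.

\begin{ex}\label{ex1}
Let $H$ be any nilpotent group of even order and let $P$ be extraspecial of order $27$ and exponent $3$. Let $H$ act on $P$ through a quotient of order $2$, inverting $P/Z(P)$, and put $G=P\rtimes H$. For $g\in P$ we have $\la H,H^g\ra=\la y\ra H$, where $y\in P$ is inverted by an element of $H$. So $H$ is extremely closed. However, $Z(P)\leq\la H^G\ra\cap N_G(H)$.
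\end{ex}

\begin{ex}\label{ex2}
Let $n$ be an odd multiple of $3$, let $V=\FF_7^n$ have basis $e_1,\dots,e_n$, and let $\omega\in\FF_7^\times$ have order $3$. Let $a_i$ be the diagonal matrix with entry $\omega^2$ in position $i$ and $\omega$ elsewhere. As $3\nmid n+1$, the $a_i$ are a basis of an elementary abelian group $D$ of order $3^n$. Let $G=V\rtimes(D\rtimes C_n)$, where $C_n$ permutes the coordinates cyclically. Put $W=\la e_2+\dots+e_n\ra$ and $H=W\la a_1\ra$. Then $|G|$ is odd and $H$ is a Frobenius group of order $21$. The element $a_2\cdots a_n$ lies in $\la H^G\ra\cap N_G(H)$ but not in $H$.

Now let $Y$ be generated by $H$ and at most $n-2$ further conjugates of $H$. An element $\prod a_i^{m_i}$ stabilizes $W$ only if $m_2\equiv\dots\equiv m_n\pmod 3$, and some $a_j$ with $j\geq2$ does not occur in $YV/V$. Hence $N_Y(H)\leq V\la a_1\ra$. Since $C_{V/W}(a_1)=0$, we get $N_Y(H)=H$. So for non-nilpotent $H$, no bounded number of conjugates suffices.
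\end{ex}

The next theorem deals with the prime $2$. It shows that actions through a quotient of order $2$, as in Example \ref{ex1}, are the only obstruction.

\begin{theorem}\label{th2}
Let $H$ be a nilpotent subgroup of a finite group $G$ and let $L=\la H^G\ra$. Assume that $H$ is a $2$-group, or that $|L:H|$ is odd, or that $L$ is solvable. Then $H$ is extremely closed in $G$ if and only if $G$ has a normal subgroup $N\leq L$ with the following properties.
\begin{itemize}
\item[$(i)$] $H$ is self-normalizing in $HN$.
\item[$(ii)$] $HN/N$ is an elementary abelian $2$-group and $L/N=O\rtimes HN/N$, where $O$ has odd order and is a product of pairwise commuting $H$-invariant subgroups $O_1,\dots,O_k$ with $|H:C_H(O_i)|\leq2$ for all $i$.
\end{itemize}
\end{theorem}

Theorems \ref{th1} and \ref{th2} together characterize the extremely closed $p$-subgroups of all finite groups, the extremely closed nilpotent Hall subgroups, and the extremely closed nilpotent subgroups of solvable groups. They also give a non-simplicity criterion.

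\begin{corol}\label{cor2}
Let $H$ be an extremely closed $p$-subgroup of a finite group $G$. Then $H$ is a Sylow $p$-subgroup of $\la H^G\ra$. If $G$ is non-abelian simple and $H\neq1$, then $p=2$ and $N_G(H)=H$.
\end{corol}

We have not been able to decide whether the description in Theorem \ref{th2} holds for every nilpotent subgroup of even order in a non-solvable group. For all nilpotent subgroups, however, one further conjugate is enough.

\begin{theorem}\label{th3}
A nilpotent subgroup $H$ of a finite group $G$ satisfies $\la H^G\ra\cap N_G(H)=H$ if and only if $H$ is self-normalizing in $\la H,H^x,H^y\ra$ for all $x,y\in G$.
\end{theorem}

Thus, for a nontrivial nilpotent group $H$, the number of conjugates needed to test whether $H$ is a Carter subgroup of its normal closure, in all finite overgroups, is exactly two if $|H|$ is odd and exactly three if $|H|$ is even.

All groups below are finite, and the proofs use the classification of finite simple groups. For groups of Lie type we follow the terminology of \cite{GLS}. Facts about individual simple groups are taken from \cite{BHR,Atlas}. Section \ref{sec2} contains preliminary results and Section \ref{sec3} treats almost simple groups. Section \ref{sec4} contains the main induction, and the theorems and corollaries are deduced in Section \ref{sec5}.

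\section{Preliminaries}\label{sec2}

Vdovin \cite{V1} proved that any two Carter subgroups of a finite group are conjugate. The following consequences are well known.

\begin{lem}\label{carter}
Let $H$ be a Carter subgroup of $X$.
\begin{itemize}
\item[$(i)$] $x\in\la H,H^x\ra$ for all $x\in X$. In particular, $Y=\la H^Y\ra$ whenever $H\leq Y\leq X$.
\item[$(ii)$] If $N\unlhd X$, then $HN/N$ is a Carter subgroup of $X/N$.
\item[$(iii)$] Distinct elements of $Z(H)$ are not conjugate in $X$.
\end{itemize}
\end{lem}

\begin{proof}
We have $H^x=H^u$ for some $u\in\la H,H^x\ra$, and then $xu^{-1}\in H$. This gives (i). If $x$ normalizes $HN$, then $x\in\la H,H^x\ra\leq HN$, which gives (ii). If $z,z^x\in Z(H)$, then $H$ and $H^x$ centralize $z^x$. Hence so does $x$, and $z^x=z$.
\end{proof}

Let $H$ be an extremely closed nilpotent subgroup of $G$. Throughout the paper we write
\[
T_g=\la H,H^g\ra,
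\]
and we call an $H$-invariant subgroup $X$ of $G$ \emph{good} if $H$ is self-normalizing in $HX$. Thus each $T_g$ is good. In a quotient of $G$, these notions refer to the image of $H$.

\begin{lem}\label{basic}
Let $H$ be an extremely closed nilpotent subgroup of $G$, let $L=\la H^G\ra$ and let $B\unlhd G$.
\begin{itemize}
\item[$(i)$] $g\in N_G(H)T_g$ for all $g\in G$. Hence $G=N_G(H)L$ and $L=\la H^L\ra$.
\item[$(ii)$] $H$ is extremely closed in each of its overgroups, and $HB/B$ is extremely closed in $G/B$.
\item[$(iii)$] Images and $H$-invariant subgroups of good subgroups are good. If $B$ and $X/B$ are good, then so is $X$. A product of good normal subgroups is good.
\item[$(iv)$] Every good subgroup of $B$ lies in $\la H^B\ra\cap B=(H\cap B)[B,H]$.
\item[$(v)$] If $B$ is abelian, then $(H\cap B)[B,H]$ is good. If $B$ is an abelian $r$-group, then $C_B(O_{r'}(H))$ normalizes $H$.
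\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $H$ and $H^g$ are conjugate in $T_g$. Parts (ii)--(iv) follow at once from Lemma \ref{carter}. For (v), we may assume that $B$ is an $r$-group. Put $J=O_{r'}(H)$. The group $HC_B(J)$ is nilpotent, so $T_c=H$ for all $c\in C_B(J)$. Therefore $(H\cap B)[B,H]=(H\cap B)\times[B,J]$. This subgroup is good, since $N_B(H)\leq C_B(J)$.
\end{proof}

\begin{lem}\label{dickson}
Let $q=3^n$ with $n$ odd.
\begin{itemize}
\item[$(i)$] If $y,y'\in\SL_2(q)$ have order $3$, then $\SL_2(q)=\la y,(y')^a\ra$ for some $a\in\SL_2(q)$.
\item[$(ii)$] Let $n\geq3$ and $V=S_1\times\dots\times S_k$ with $S_i\cong\LL_2(q)$. If $y,y'\in V$ are $3$-elements with nontrivial first coordinates, then $S_1\leq\la y,(y')^a\ra$ for some $a\in V$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda$ generate the field $\FF_q$. After a change of basis, $y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. As $-1$ is a non-square, $y'$ is conjugate to one of $\left(\begin{smallmatrix}1&0\\ \pm\lambda&1\end{smallmatrix}\right)$. So (i) follows from Dickson's theorem \cite[Theorem 2.8.4]{Go}. For (ii), choose the first coordinate of $a$ by (i), and choose the others so that the corresponding coordinates of $y$ and $(y')^a$ commute. Then $\la y,(y')^a\ra'=S_1$.
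\end{proof}

Vdovin \cite{V2} also proved that if a group has a Carter subgroup of odd order, then its non-abelian composition factors are groups $\LL_2(3^n)$ with $n\geq3$ odd, and there are none if the Carter subgroup has order prime to $3$. For Sylow subgroups this goes back to Guralnick, Malle and Navarro \cite{GMN}. We need a more detailed form of this result.

\begin{lem}\label{odd}
Let $H$ be a Carter subgroup of odd order of $X$. Let $A/B=S_1\times\dots\times S_k$ be an $H$-invariant section of $X$, where the $S_i$ are non-abelian simple. Then the following hold for each $i$.
\begin{itemize}
\item[$(i)$] $S_i\cong\LL_2(3^n)$ for some odd $n\geq3$.
\item[$(ii)$] The group induced by $N_H(S_i)$ on $S_i$ is conjugate in $\Aut(S_i)$ to $P_0\la\varphi\ra$, where $P_0\neq1$ consists of upper unitriangular matrices and $\varphi$ generates the group of field automorphisms.
\item[$(iii)$] $(H\cap A)B/B$ is a $3$-group with nontrivial projection to $S_i$.
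\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{carter}, we may assume that $X=HA$ and $B=1$. Take $i=1$ and let $K\leq\Aut(S_1)$ be the group induced by $N_H(S_1)$.

We first recall why $K$ is a Carter subgroup of $KS_1$ (see \cite{V1}). If it is not, then some $D\leq N_{S_1}(K)$ contains $D_0=K\cap S_1$ with prime index. Let $\widetilde D$ and $\widetilde D_0$ be the products of the $H$-conjugates of $D$ and of $D_0$. Then $H\cap\widetilde D\leq\widetilde D_0$, and $\widetilde D/\widetilde D_0$ is a permutation module for $H$. So $(H\cap\widetilde D)[\widetilde D,H]<\widetilde D$, contrary to Lemma \ref{carter}(i).

Now (i) follows from \cite{V2}, and $KS_1=S_1\la\psi\ra$ for a field automorphism $\psi$. If $K\cap S_1=1$, then a generator of $K$ is fixed-point-free on $S_1$, which is impossible by \cite{Ro}. Every $3'$-element of $S_1$ is real, so Lemma \ref{carter}(iii) shows that $K\cap S_1$ is a nontrivial $3$-group. Thus we may assume that $K\leq R=P\rtimes D_1\la\psi\ra$, where $P$ and $D_1$ are the unitriangular and diagonal subgroups of $S_1$. The Carter subgroup $KP/P$ of $R/P$ contains the central $3'$-subgroup $C_{D_1}(\psi)P/P$. Hence $C_{D_1}(\psi)=1$, which means that $\la\psi\ra=\la\varphi\ra$. Then $C_P(O_{3'}(\la\varphi\ra))\la\varphi\ra$ is a Carter subgroup of $R$, so it is conjugate to $K$. This proves (ii).

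By (ii), all projections of $H\cap A$ are $3$-groups. If $1\neq u\in Z(K)\cap S_1$, then the product of the distinct $H$-conjugates of $u$ centralizes $H$, and so lies in $H$. This proves (iii).
\end{proof}

The next lemma lists the other results that we quote.

\begin{lem}\label{quote}
Let $S$ be a non-abelian simple group.
\begin{itemize}
\item[$(i)$] \textup{(\cite[Theorem A*]{Gu}, with the correction in \cite[Remark 5.2]{PS}.)} Let $x\in\Aut(S)$ have odd prime order $p$. Then $\la x,x^g\ra$ is non-solvable for some $g\in S$, unless $p=3$ and $S$ is $\UU_3(3)$, $\UU_n(2)$ with $n\geq4$, or a group of Lie type over $\FF_3$ of rank at least $2$.
\item[$(ii)$] \textup{(\cite{Gur}.)} $S$ is generated by a Sylow $2$-subgroup and an involution.
\item[$(iii)$] \textup{(\cite{AG}.)} $S$ is generated by two elements. If $V$ is a faithful irreducible module for a group $X$ over $\FF_r$, then $|H^1(X,V)|<|V|$.
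\item[$(iv)$] \textup{(\cite{Fo}; see \cite[Theorem 1.1]{FF}.)} If $G$ is the normal closure of a strongly closed $2$-subgroup which is not Sylow, then $G$ has a simple quotient $\UU_3(2^n)$ or ${}^2\mathrm B_2(2^n)$.
\item[$(v)$] \textup{(\cite[Theorem 1.2]{FF}.)} Let $G=HS$ be almost simple with socle $S$, where $H\neq1$ is a strongly closed $3$-subgroup. If $S$ is of Lie type in characteristic $3$ and of rank at least $2$, or is sporadic and different from $\mathrm J_2$ and $\mathrm J_3$, then $H$ contains a Sylow $3$-subgroup of $S$.
\item[$(vi)$] \textup{(\cite[Theorem 3]{TV}.)} If $H$ is an extremely closed abelian $2$-subgroup of $G$, then $G=N_G(H)O_{2'}(G)$.
\end{itemize}
\end{lem}

As observed in \cite{TV}, an extremely closed $p$-subgroup $H$ is strongly closed in every Sylow $p$-subgroup $P$ containing it. Indeed, $T_x=H$ for $x\in P$, so $P\leq N_G(H)$, and then $H^g\cap P\leq T_g\cap N_G(H)=H$ for all $g\in G$.

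\begin{lem}\label{sylow}
An extremely closed $2$-subgroup $H$ of $G$ is a Sylow $2$-subgroup of $\la H^G\ra$.
\end{lem}

\begin{proof}
Suppose not. By Lemmas \ref{basic} and \ref{quote}(iv), we may assume that $H\neq1$ and that $G$ is a simple group $\UU_3(2^n)$ or ${}^2\mathrm B_2(2^n)$. Let $P$ be the Sylow $2$-subgroup containing $H$. Then $H\unlhd N_G(P)$, so $H$ contains the non-cyclic group $Z(P)$. Distinct conjugates of $P$ intersect trivially. Hence, for $g\notin N_G(P)$, the group $T_g$ is a Frobenius group with complement $H$. This is impossible, since $H$ has more than one involution.
\end{proof}

\section{Almost simple groups}\label{sec3}

The reduction to Levi subgroups in the next proof follows the approach of Guralnick and Saxl \cite{GS} and Guest \cite{Gu}.

\begin{prop}\label{as}
Let $G=HS$ be almost simple with socle $S$, where $H\neq1$ is an extremely closed nilpotent subgroup of odd order. Assume that $\la H^Y\ra$ is good whenever $H\leq Y<G$. Then $G=T_g$ for some $g\in G$.
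\end{prop}

\begin{proof}
Suppose not. Call a non-abelian simple group \emph{small} if it is not an exception in Lemma \ref{quote}(i) and has no section $\LL_2(3^n)$ with $n\geq3$ odd. The simple groups $\LL_2(q)$, $\LL_3(q)$ and $\UU_3(q)$ with $3\nmid q$ are small, as their sectional $3$-rank is at most $2$. By \cite{Atlas}, so are $\Alt_5$, $\Alt_6$, $\Alt_7$, ${}^3\mathrm D_4(2)$, ${}^2\mathrm F_4(2)'$, $\mathrm J_2$ and $\mathrm J_3$. We use two observations repeatedly.
\begin{itemize}
\item[(A)] No element of $H$ induces an automorphism of odd prime order on a small section of $G$. In particular, $S$ is not small.
\item[(B)] Let $A$ be a proper $H$-invariant subgroup of $S$, and let $A/B$ be an $H$-invariant direct product of non-abelian simple groups. If $N_H(S_1)$ acts nontrivially on a factor $S_1$, then (i) and (ii) of Lemma \ref{odd} hold for $S_1$.
\end{itemize}
By Lemma \ref{odd} and the subgroup structure of $\LL_2(3^n)$, every non-abelian simple section of $T_g$ is $\LL_2(3^m)$ with $m\geq3$ odd. So (A) follows from Lemma \ref{quote}(i). For (B), note that $HA<G$ and that the good subgroup $\la H^A\ra$ covers $S_1$.

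If some $T_g$ is non-solvable, then $3$ divides $|H\cap S|$ by Lemma \ref{odd}(iii). Otherwise, $H$ is a $3$-group and $S$ is an exception in Lemma \ref{quote}(i). Hence there is an element $y\in Z(H)$ of order $3$, and we can choose it in $S$ except possibly in two cases: $S=\UU_n(2)$ and $y\in\mathrm{PGU}_n(2)$, or $H$ is a $3$-group and $S$ has rank at least $2$ over $\FF_3$.

\smallskip
(1) \emph{$S$ is not alternating or sporadic.} If $S=\Alt_n$, then $y$ acts nontrivially on an invariant set of $5$, $6$ or $7$ points, contrary to (A).

Let $S$ be sporadic. If $H$ is a $3$-group, then it is Sylow by Lemma \ref{quote}(v). This contradicts (A), as $S$ has a section $\Alt_5$. So $H$ has an element $z$ of prime order $p\geq5$. Choose $g$ with $\la z,z^g\ra$ non-solvable. Then $z$ acts nontrivially on the socle of the quotient of $T_g$ by its solvable radical. Elements of $S$ have order at most $119$, and $13^4\nmid|S|$. So this socle is a product of at most three copies of $\LL_2(27)$. Then $z$ normalizes each copy, and centralizes it by Lemma \ref{odd}(ii). This is a contradiction.

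\smallskip
(2) \emph{$S$ is not of rank $1$ in characteristic $3$.} If $S=\LL_2(3^n)$ with $n$ odd, then Lemma \ref{dickson} gives $S\leq T_g$ for some $g$. If $n$ is even, then $y$ lies in a subgroup $\LL_2(9)$. If $S={}^2\mathrm G_2(q)$, then $y$ lies in a subgroup ${}^2\mathrm G_2(3)\cong\LL_2(8){:}3$. The last two cases contradict (A).

Let $S=\UU_3(q)$. Then $y$ is either a transvection, lying in a subgroup $X=\SU_2(q)$, or a regular unipotent element, lying in a subgroup $\Omega_3(q)$. If $q$ is a square, then $y$ acts nontrivially on a section $\LL_2(9)$. If $q$ is not a square and $y$ is regular, then $y$ lies in a subgroup $\LL_3(2)<\UU_3(3)$. So, by (A), $q$ is not a square and $y$ is a transvection. By Lemma \ref{dickson}, $X\leq T_g$ for some $g$. The only maximal subgroup of $S$ containing $X$ is $N_S(X)$, so $X=O^{3'}(T_g\cap S)$. The involution in $Z(X)$ is therefore central in $T_g$. It then lies in $H$, which is absurd.

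\smallskip
(3) \emph{$S$ is not of rank at least $2$ in characteristic $3$.} Two opposite Sylow $3$-subgroups generate $S$, so $H$ is not a $3$-group by Lemma \ref{quote}(v). Hence $y\in S$, and $Z(H)$ has an element $z$ of prime order $p\geq5$.

Suppose that $z$ is not inner-diagonal. By \cite[Proposition 4.9.1]{GLS}, $z$ is a field automorphism and $O^{3'}(C_S(z))$ is a simple group of rank at least $2$. This group is $H$-invariant and contains $y$, contrary to (B). So $z$ is inner-diagonal.

By the Borel--Tits theorem, $H$ normalizes a proper parabolic subgroup of $S$. Let $P$ be a minimal one, and suppose that $K$ is a Lie component of $P/O_3(P)$. Then $N_H(K)$ normalizes a Borel subgroup of $K$. This is clear if $K$ has type $\mathrm A_1(3)$ or is centralized by $N_H(K)$, and otherwise it follows from (B). Taking $H$-conjugates, we obtain a smaller $H$-invariant parabolic subgroup. Hence $P$ is a Borel subgroup.

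Now $z$ normalizes $P$ and lies in a Cartan subgroup of $\mathrm{Inndiag}(S)$, so it acts nontrivially on some simple root subgroup. The $H$-orbit of the corresponding node is either that node alone or the three end nodes of $\mathrm D_4$. It defines a proper $H$-invariant parabolic subgroup with a Lie component $K$ on which $z$ induces an inner-diagonal automorphism of order $p\geq5$. Then $K$ is quasi-simple, and this contradicts (B).

\smallskip
(4) \emph{$S=\UU_n(2)$ with $n\geq5$.} By (1)--(3), $S$ is of Lie type in characteristic $r\neq3$, and $S$ is not $\mathrm G_2(2)'\cong\UU_3(3)$ or $\UU_4(2)\cong\mathrm{PSp}_4(3)$. The element $y$ is inner-diagonal and semisimple. Let $P$ be a minimal $y$-invariant parabolic subgroup, allowing $P=S$.

If $P$ is a Borel subgroup, then, as in (3), $y$ acts nontrivially on a Levi component $K$ of rank $1$. This component is not a Suzuki group, as those have no inner-diagonal automorphisms of order $3$. If $P$ is not a Borel subgroup, let $K$ be a Lie component of $P/O_r(P)$. Then $y$ normalizes no proper parabolic subgroup of $K$. By the Borel--Tits theorem, it induces a regular semisimple element of order $3$. Any homomorphism to $\mathbb Z/3$ from a root lattice of type $\mathrm A_3$, $\mathrm B_2$ or $\mathrm G_2$ vanishes on a root. So, in both cases, $K$ has untwisted type $\mathrm A_1$ or $\mathrm A_2$, and $y$ acts nontrivially on $K/Z(K)$.

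By (A), $K$ has type $\mathrm A_1(2)$ or ${}^2\mathrm A_2(2)$, and so $S$ is defined over $\FF_2$. Suppose that $S$ is not unitary. Then $K$ has type $\mathrm A_1(2)$. Since $S$ is not small, its rank is at least $3$, and the node of $K$ lies in a subdiagram with Levi component $\LL_3(2)$ or $\mathrm{Sp}_4(2)\cong\mathrm S_6$. This again contradicts (A).

\smallskip
(5) \emph{The final contradiction.} Lift $y$ to a $3$-element $\hat y\in\GU_n(2)$. If $\hat y$ has order $9$, then it is central in a subgroup $\GU_{n/3}(8)$. It then acts non-scalarly on a totally isotropic $3$-space, and so nontrivially on a section $\LL_3(4)$. By (A), $\hat y$ has order $3$. If two eigenspaces of $\hat y$ have dimension at least $2$, then $\hat y$ acts non-scalarly on a totally isotropic $2$-space, giving a section $\LL_2(4)$. If $\hat y$ is a scalar multiple of $\mathrm{diag}(\omega,\omega^{-1},1,\dots,1)$, where $\omega$ has order $3$, then $y$ lies in a subgroup $\Omega_4^-(2)\cong\Alt_5$. Both cases contradict (A).

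Hence $y$ is the image of a unitary reflection. Then $H$ normalizes the component $\SU_{n-1}(2)$ of $C_S(y)$, and centralizes it by (B). This forces $H=\la y\ra$. But $y$ commutes with a conjugate outside $\la y\ra$, so $H$ is not extremely closed.
\end{proof}

\section{The normal closure of the squares}\label{sec4}

The following result is the main step towards both Theorem \ref{th1} and Theorem \ref{th2}.

\begin{prop}\label{key}
Let $H$ be an extremely closed nilpotent subgroup of $G$, and let $E=\la h^2:h\in H\ra$. Assume that one of the following holds:
\[
\textup{(a) $|H|$ is odd;}\qquad\textup{(b) $|\la H^G\ra:H|$ is odd;}\qquad\textup{(c) $\la H^G\ra$ is solvable.}
\]
Then $\la E^G\ra$ is good.
\end{prop}

\begin{proof}
The hypotheses pass to overgroups of $H$ and to quotients. Let $G$ be a counterexample of least order. Write $\Delta(Y)=\la E^Y\ra$ for $H\leq Y\leq G$, and put $\Delta=\Delta(G)$. Then $\Delta(Y)$ is good for $Y<G$, and the image of $\Delta$ in each proper quotient of $G$ is good. By Lemma \ref{basic}, we have $G=\la H^G\ra$, $G\neq T_g$ for all $g$, and
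\begin{equation}\label{star}
\text{$G$ has no nontrivial good normal subgroup.}
\end{equation}

(1) \emph{If $B\unlhd G$ and $T_gB\neq G$ for all $g\in G$, then $E\cap B=1$ and $[B,\Delta]=1$.}

The subgroup $X=\Delta(HB)\cap B$ is normalized by $N_G(H)$, and it contains $E\cap B$ and $[B,E]$. By Lemma \ref{basic}(i), $X^g\leq\Delta(T_gB)\cap B$ for each $g\in G$. The subgroups $\Delta(T_gB)\cap B$ are good and normal in $HB$, so their product is good. Hence $\la X^G\ra$ is good, and $X=1$ by \eqref{star}. The claim follows.

\smallskip
(2) Choose $B\unlhd G$ maximal subject to $B\leq\Delta$ and $T_gB\neq G$ for all $g$. By (1), $B\leq Z(\Delta)$ and $B<\Delta$. Let $A/B$ be a chief factor of $G$ with $A\leq\Delta$, chosen to be abelian if possible. Call $T_x$ a \emph{supplement} if $T_xA=G$. By the choice of $B$, there is a supplement $T=T_g$. Then $T_{ga}$ is a supplement for every $a\in A$. If $T_x$ is any supplement, then $T_x\cap B$ is good, is normalized by $T_x$ and is centralized by $A$. So $T_x\cap B=1$ by \eqref{star}.

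\smallskip
(3) \emph{$A/B$ is abelian.}

Suppose that $A/B=S_1\times\dots\times S_k$ with the $S_i$ non-abelian simple. Then (a) or (b) holds. Every supplement permutes the $S_i$ transitively, so no $T_{ga}B/B$ with $a\in A$ contains $S_1$. In case (b), both $H\cap A$ and $H^g\cap A$ cover Sylow $2$-subgroups of $A/B$, and this contradicts Lemma \ref{quote}(ii).

So (a) holds, $E=H$ and $\Delta=G$. By Lemma \ref{dickson}(ii), applied to elements of $H\cap A$ and $H^g\cap A$, the following situation cannot occur:
\begin{equation}\label{dag}
\begin{array}{c}
S_1\cong\LL_2(3^n)\text{ with $n\geq3$ odd, and $(H\cap A)B/B$ is a $3$-group}\\
\text{with nontrivial projection to every $S_i$.}
\end{array}
\end{equation}
By Lemma \ref{odd}, $A/B$ is therefore not good. Hence $B=1$, and $G$ has no abelian minimal normal subgroup by the choice of $A$.

Suppose that $HA<G$. Then $F=\la H^A\ra\cap A$ is good, so it is the product of some, but not all, of the $S_i$. By Lemma \ref{basic}(iv), $T\cap A\leq F$. As $T$ is transitive on the $S_i$, we get $T\cap A=1$ and so $H\cap A=1$. Now $F=1$ by Lemma \ref{odd}(iii). Thus $H$ centralizes $A$, which is impossible as $G=\la H^G\ra$.

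So $G=HA$. The normal subgroup $C_G(A)$ is nilpotent, hence trivial. Proposition \ref{as} shows that $k>1$, and so $k\geq3$. Choose $h,h'\in H$ with $S_3^h=S_1$ and $S_2^{h'}=S_1$. By Lemma \ref{quote}(iii), there are $a\in S_1$ and $b\in S_2$ with $\la a,b^{h'}\ra=S_1$. The first coordinates of $[ab,h]$ and $[ab,h']$ are $a^{-1}$ and $a^{-1}b^{h'}$ (compare \cite[Lemma 1]{Gu}). So the good subgroup $T_{ab}\cap A$ is a subdirect product of the $S_i$, and hence a direct product of copies of $S_1$. Lemma \ref{odd} and the transitivity of $H$ now give \eqref{dag}, a contradiction.

\smallskip
(4) Write $U=A/B$, an irreducible $\FF_rG$-module for some prime $r$. No supplement covers $U$, so \emph{every supplement is a complement to $A$ in $G$}. In particular, $H\cap A=1$. The normal subgroup $\la E^T\ra[A,\Delta]$ of $G=TA$ contains $E$, so it equals $\Delta$. Hence $A=[A,\Delta]$. In particular, $E$ acts nontrivially on $U$.

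Put $C=C_\Delta(U)$ and $Q=C\cap T$, so that $C=AQ$. Let $N/C$ be a chief factor of $G$ with $N\leq\Delta$. Then $C_U(N)=0$, and $N/C$ is not an $r$-group. We claim that
\begin{equation}\label{HN}
\text{if $N/C$ is non-abelian, then $G=HN$.}
\end{equation}
Indeed, $HN=AY$, where $Y=H(N\cap T)$ is good. The group $Y/\Delta(Y)$ has a self-normalizing abelian Sylow $2$-subgroup, so it is solvable by the theorems of Burnside and Feit--Thompson. Hence $HN/\Delta(HN)$ is solvable. If $HN<G$, then the last term of the derived series of $N$ is good, contrary to \eqref{star}.

\smallskip
(5) \emph{$Q=1$.}

The subgroup $C_Q(A)$ is good and normal in $G=TA$, so it is trivial. Thus it suffices to show that $[A,C]=1$. This is clear if $B=1$, so assume that $B\neq1$. Commutation embeds $Q$ in $\Hom(U,B)$. Hence $X=C/B=U\oplus QB/B$ is an $\FF_rG$-module, and commutation defines a $G$-equivariant alternating biadditive map
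\[
\beta:X\times X\to B.
\]
We write $X$ and $B$ additively. By Lemma \ref{basic}(iv) and (v), $K=[B,H]$ is the largest good subgroup of $B$. As $[A,C]\unlhd G$, it is enough by \eqref{star} to prove that $\beta(U,X)\subseteq K$.

Suppose first that $N/C$ is non-abelian. Then $G=HN$ and $HC<G$. Since $N$ centralizes $B$, we have $K\unlhd G$. Also $\beta([U,E],X)\subseteq\Delta(HC)\cap B\subseteq K$. So $\{u\in U:\beta(u,X)\subseteq K\}$ is a nonzero submodule of $U$, and it equals $U$.

Now suppose that $N/C$ is an $s$-group, where $s\neq r$ is a prime. If $N$ fixes the image in $X$ of some $q\in Q$, then $q$ pairs trivially with $[U,N]=U$, and so $q=1$. Thus $C_X(N)=0$. By the Frattini argument, $X$ has a complement $T_0$ in $\ol G=G/B$. Moreover, for every submodule $X_1$, all complements to $X/X_1$ in $\ol G/X_1$ are conjugate. Let $J=O_{r'}(\ol H)$. By the Schur--Zassenhaus theorem, we may assume that $J\leq T_0$. As $X$ is good in $\ol G$, Lemma \ref{basic}(v) gives $C_X(J)\leq\ol H$.

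Choose $t\in G$ with $\ol t\in T_0$ and $T_tC=G$. For $c\in C$, consider the submodule $X_c=\ol{T_{tc}}\cap X$. It contains $C_X(J)$, so $J$ has no nonzero fixed points on $X/X_c$. Therefore only one complement to $X/X_c$ contains the image of $J$, and $\ol{T_{tc}}=T_0X_c$. This group contains both $J^t$ and $J^{tc}$. So $[\ol c,J^t]\leq X_c$, whence $\ol c\in X_c$. On the other hand, $T_{tc}\cap B$ is good and normal in $T_{tc}C=G$, so it is trivial. Hence $\beta$ vanishes on $X_c\times X_c$. We conclude that $\beta(x,xw)=0$ for all $x\in X$ and $w\in G$. Replacing $x$ by $x+y$ gives
\begin{equation}\label{pol}
\beta(x,yw)=\beta(xw,y)\qquad(x,y\in X,\ w\in G).
\end{equation}

By \eqref{pol}, $\beta(xww',y)=\beta(x,yww')=\beta(xw',yw)=\beta(xw'w,y)$ for all $w,w'\in G$. So $G$ induces an abelian group on $X$ modulo the radical of $\beta$. We may assume that $U$ is not in this radical. Then $G$ induces an abelian group on $U$, so $[U,E]$ is a submodule and $U=[U,E]$. For $h\in H$, \eqref{pol} also gives
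\[
\beta(xh^2-x,y)=\beta(xh,yh)-\beta(x,y)\in K.
\]
Thus $\beta(U,X)\subseteq K$, as required.

\smallskip
(6) \emph{$N/C$ is non-abelian.}

By (5), $C=A$ and $N=AM$, where $M=N\cap T$ is a minimal normal subgroup of $T$ acting faithfully on $U$. We work in $G/B=U\rtimes T$. Suppose that $M$ is abelian. Then $M$ is an $r'$-group with $C_U(M)=0$, so all complements to $U$ are conjugate. For $v\in U$, we therefore have $\la H,H^{gv}\ra=T^w$ for some $w\in U$. This forces $w\in C_U(H)$ and $v-w\in C_U(H^g)$. So $U=C_U(H)+C_U(H^g)$, and
\[
\dim C_U(H)\geq\tfrac12\dim U.
\]

After extending scalars, $U$ is a direct sum of weight spaces $U_\chi$ for nontrivial linear characters $\chi$ of $M$, and $H$ permutes these spaces. Since $M$ is good, $M=(H\cap M)[M,H]$. So if $H$ fixes $\chi$, then $\chi$ is nontrivial on $H\cap M$ and $C_{U_\chi}(H)=0$. If $\chi$ has stabilizer $H_\chi<H$, then its orbit contributes $|H:H_\chi|\dim U_\chi$ to $\dim U$, and $\dim C_{U_\chi}(H_\chi)$ to $\dim C_U(H)$. The inequality above now shows that, for every $\chi$, the subgroup $H_\chi$ has index $2$ and centralizes $U_\chi$. Thus $E$ centralizes $U$, contrary to (4).

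\smallskip
(7) \emph{$B=1$.}

By \eqref{HN}, $T=HM$, where $M=S_1\times\dots\times S_k$ and $H$ permutes the simple factors transitively. Suppose that $B\neq1$. Then $U$ is good in $G/B$, so $C_U(H)=0$. The subgroups $\la H^u,H^{gv}\ra$ with $u,v\in U$ are then $|U|^2$ distinct complements to $U$. Hence $|H^1(T,U)|\geq|U|$. Now $C_T(U)$ centralizes $M$ and $C_U(M)=0$, so $\Hom_T(C_T(U),U)=0$. By the inflation--restriction sequence, $H^1(T,U)\cong H^1(T/C_T(U),U)$. This contradicts Lemma \ref{quote}(iii).

\smallskip
(8) \emph{The final contradiction.} We now have $A=U$, and (a) or (b) holds.

Assume (b). Then $r$ is odd, as $H\cap A=1$. By Lemma \ref{quote}(ii), $S_1=\la H\cap S_1,t\ra$ for an involution $t$, and so $T=\la H,t\ra$. Choose $x\in S_1$ with $t\in H^x$. If $v\in C_A(t)$, then the supplement $T_{xv}$ contains $T$, and so equals $T$. Hence $v$ centralizes $H^x$. Thus $C_A(t)=C_A(P)$, where $P=O_2(H^x)$. By the $Z^*$-theorem \cite{Gl}, $P$ contains an $S_1$-conjugate $t'\neq t$ of $t$. Comparing orders, we get $C_A(t')=C_A(P)$. So both $t$ and $t'$ centralize $C_A(P)$ and invert $[A,P]$. This is impossible, because $M$ acts faithfully on $A$.

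Assume (a), and put $W=[A,H]$. Then $W\neq1$ by (4), and $W\neq A$ because $W$ is good. If $H\leq Y<T$, then $\Delta(YA)\cap A$ is good and contains $W$, so it equals $W$. Therefore $N_T(W)$ contains every proper subgroup of $T$ that contains $H$.

By Lemma \ref{odd}, $N_H(S_1)$ normalizes a Borel subgroup $R$ of $S_1$, and contains an element $h$ inducing a field automorphism with $C_{S_1}(h)\cong\LL_2(3)$. As $\la H,R\ra<T$, we have $N_T(W)\cap S_1=R$. Choose $x\in C_{S_1}(h)$ outside $R$. Since $x\in T_x$ by Lemma \ref{carter}(i), we get $T_x=T$. For each $v\in A$, the supplement $T_{xv}$ contains $h$ and $h^{xv}=h^v$. So $[h,v]\in T_{xv}\cap A=1$. Thus $h$ centralizes $A$, and so does $S_1=[S_1,h]$. This contradiction completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

It remains to study elementary abelian $2$-groups. Step (1) below is modelled on the factorization of a group of odd order under a four-group, due to Gorenstein and Walter \cite{GW}.

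\begin{prop}\label{elem}
Let $G=O\rtimes H=\la H^G\ra$, where $|O|$ is odd and $H$ is an extremely closed elementary abelian $2$-subgroup. Assume that $G$ has no nontrivial good normal subgroup. For each nontrivial character $a:H\to\{\pm1\}$, put
\[
I_a=\{x\in O: x^h=x^{a(h)}\text{ for all }h\in H\}.
\]
Then the subgroups $\la I_a\ra$ generate $O$ and commute pairwise.
\end{prop}

\begin{proof}
We say that the elements of $I_a$ have \emph{weight} $a$, and we write $H_a=\ker a$. Let $X\leq O$ be $H$-invariant. Then $X$ is good if and only if $C_X(H)=1$. For $t\in H\setminus H_a$, we have $I_a\cap X=\{[x,t]:x\in C_X(H_a)\}$, a set of size $|C_X(H_a):C_X(H)|$. By coprime action, elements of weight $a$ in $H$-invariant quotients of $X$ lift to elements of weight $a$. We also have the Brauer--Wielandt formula
\begin{equation}\label{BW}
|X|=|C_X(H)|\prod_a|I_a\cap X|,
\end{equation}
since both sides are multiplicative along an $H$-invariant series with abelian factors. So $X$ is generated by $C_X(H)$ and the sets $I_a\cap X$. As $C_O(H)$ normalizes each $I_a$ and $G=\la H^G\ra$, the sets $I_a$ generate $O$.

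Put $R_d=\la I_b:b\neq d\ra$. By \eqref{BW}, $|R_d:C_{R_d}(H_d)|=|O:C_O(H_d)|$. Hence $O=C_O(H_d)R_d$, and $R_d=[O,H_d]$ is normal in $G$.

\smallskip
(1) \emph{Let $a,b,c$ be nontrivial characters with $c=ab$. If $x\in I_a$, $y\in I_b$ and $z\in I_c$, then $\la x,y,z\ra$ is good.}

Write $H=H_0\times\{1,t_a,t_b,t_c\}$, where $H_0=H_a\cap H_b$ and $t_i\in H_i$. The group $Y=\la H^{z^{-1}},H^{xy}\ra$ contains $H_0$, $t_c$ and $t_a^{xy}=t_ay^2$. So it contains $t_by^2$, and hence both $t_b$ and $y$. Thus $H\leq Y$. Now $Y$ contains $t_a^{z^{-1}}=t_az^{-2}$ and $t_b^x=t_bx^2$, so $x,z\in Y$. Therefore $Y=Y^z=T_{xyz}$, and (1) follows.

\smallskip
(2) Call $w\in I_c$ \emph{derived} if $w\in\la x,y\ra$ for some $x\in I_a$ and $y\in I_b$ with $ab=c$. In this case, \emph{$w$ commutes with every $z\in I_c$.} Indeed, by (1), $H$ induces a fixed-point-free automorphism of order at most $2$ on $\la w,z\ra$.

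If $x\in I_a$ and $y\in I_b$ do not commute and $a\neq b$, then \emph{$\la x^G\ra$ contains a nontrivial derived element.} To see this, note that $X=\la x,y\ra$ is good by (1). If $I_{ab}\cap X=1$, then $t_{ab}$ is fixed-point-free on $X$, and $X$ is abelian. So $X$ has a nontrivial element of weight $ab$. This element lies in $\la x^X\ra$, because $X/\la x^X\ra$ is generated by the image of $y$.

\smallskip
Suppose that the proposition is false. By (2), there is a derived element $w\neq1$. Choose it so that $A=\la w^G\ra$ is minimal. The definition shows that $w\in R_d$ for every $d$, and so $A\leq R_d$ for every $d$.

\smallskip
(3) \emph{$A/A'$ is generated by images of derived elements of $A$.}

Let $J$ be the subgroup of $A/A'$ generated by these images, written additively. Let $u\in A$ be derived of weight $d$, with image $\ol u$, and let $x\in I_b$. If $b=d$, then $x$ centralizes $u$. Suppose that $b\neq d$. For any $s\in I_b$, the element $\ol u(s-s^{-1})$ has weight $bd$ and lies in the image of $\la u,s\ra\cap A$. So it is the image of a derived element. Applying this twice with $s\in\la x\ra$ and $s^2=x$, and once with $s=x$, we get
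\[
2\ol u(x-1)=\ol u(s-s^{-1})^2+\ol u(x-x^{-1})\in J,\quad\text{where } s^2=x.
\]
Hence $J$ is $G$-invariant. As it contains $\ol w$, we have $J=A/A'$.

\smallskip
(4) By (3), $C_{A/A'}(H)=1$. Let $A_1$ be an $H$-invariant quotient of $A$ of class at most $2$. Then $A_1'$ is generated by commutators of derived elements. Such a commutator is trivial if the two weights are equal, by (2), and otherwise it has nontrivial weight. So $C_{A_1'}(H)=1$.

Since $A$ is solvable, $A'<A$. By minimality, $A'$ has no nontrivial derived element. By (2), $I_d\cap A'$ centralizes $R_d$, and so lies in $Z(A)$, for every $d$. Thus $H$ centralizes $(A/Z(A))'$, and hence so does $G=\la H^G\ra$. In particular, $A/Z(A)$ has class at most $2$, and the previous paragraph shows that it is abelian. We may therefore take $A_1=A$, which gives $C_{A'}(H)=1$. So $A$ is a nontrivial good normal subgroup, a contradiction.
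\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1} and Corollary \ref{cor1}}]
If $H$ is self-normalizing in $\la H^G\ra$, then it is clearly extremely closed. The converse is Proposition \ref{key}(a), since $E=H$. The corollary now follows from Lemma \ref{basic}(i) and \cite{V2}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Suppose that $H$ is extremely closed. By Lemma \ref{sylow}, (b) or (c) of Proposition \ref{key} holds. Let $N$ be the product of all good normal subgroups of $L$. Then $N$ is good, which is (i). It is normal in $G=N_G(H)L$, and it contains $E$ by Proposition \ref{key}. So the image $\ol H$ of $H$ in $\ol L=L/N$ is an elementary abelian $2$-group. By Lemma \ref{basic}, $\ol H$ is extremely closed in $\ol L=\la\ol H^{\,\ol L}\ra$, and $\ol L$ has no nontrivial good normal subgroup. Lemma \ref{quote}(vi) gives $\ol L=O\rtimes\ol H$ with $|O|$ odd. Now Proposition \ref{elem} yields (ii).

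Conversely, assume (i) and (ii), and let $g\in G$. In $L/N$, Sylow's theorem gives $\ol{H^g}=\ol H^{\,x}$ for some $x=x_1\cdots x_k$ with $x_i\in O_i$. The set $\{[x_i,h]:h\in H\}$ has the form $\{1,y_i\}$, where each element of $H$ centralizes or inverts $y_i$, and some element inverts it. So $Y=\la y_1,\dots,y_k\ra$ is abelian, $C_Y(H)=1$, and $\ol{T_g}\leq Y\ol H$. Hence $N_{T_g}(H)\leq HN$, and (i) gives $N_{T_g}(H)=H$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor2}}]
The first claim follows from Theorem \ref{th1} and Lemma \ref{sylow}. Let $G$ be non-abelian simple and $H\neq1$. If $p$ is odd, then $H$ is a Carter subgroup of $G$, and by Lemma \ref{odd}(ii) it induces an outer automorphism of $G$, which is absurd. So $p=2$. In Theorem \ref{th2} we must have $N=G$, and hence $N_G(H)=H$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
The condition is clearly necessary. Suppose that it holds, and put $K=\{u\in G:u\in\la H,H^u\ra\}$. By Lemma \ref{carter}(i), $K$ contains each subgroup $\la H,H^x,H^y\ra$. If $u,v\in K$, then $uv\in\la H,H^u,H^v\ra\subseteq K$. So $K$ is a subgroup containing $\la H^G\ra$. Finally, $K\cap N_G(H)=H$ by the definition of $K$.
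\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{Fi} B. Fischer, Frobeniusautomorphismen endlicher Gruppen, \emph{Math. Ann.} \textbf{163} (1966), 273--298.

\bibitem{Fl} P. Flavell, The fixed points of a coprime action, \emph{Arch. Math.} \textbf{75} (2000), 173--177.

\bibitem{FR} P. Flavell and G.R. Robinson, Fixed points of coprime automorphisms and generalizations of Glauberman's $Z^*$-theorem, \emph{J. Algebra} \textbf{226} (2000), 714--718.

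\bibitem{FF} R.J. Flores and R.M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} \textbf{222} (2009), 453--484.

\bibitem{Fo} R. Foote, A characterization of finite groups containing a strongly closed $2$-subgroup, \emph{Comm. Algebra} \textbf{25} (1997), 593--606.

\bibitem{Gl} G. Glauberman, Central elements in core-free groups, \emph{J. Algebra} \textbf{4} (1966), 403--420.

\bibitem{Go} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GW} D. Gorenstein and J.H. Walter, On finite groups with dihedral Sylow $2$-subgroups, \emph{Illinois J. Math.} \textbf{6} (1962), 553--593.

\bibitem{Gu} S. Guest, A solvable version of the Baer--Suzuki theorem, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 5909--5946.

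\bibitem{Gur} R.M. Guralnick, Generation of simple groups, \emph{J. Algebra} \textbf{103} (1986), 381--401.

\bibitem{GMN} R.M. Guralnick, G. Malle and G. Navarro, Self-normalizing Sylow subgroups, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 973--979.

\bibitem{GS} R.M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} \textbf{268} (2003), 519--571.

\bibitem{PS} C. Parker and J. Saunders, Squares of conjugacy classes and a variant on the Baer--Suzuki theorem, arXiv:2210.06962.

\bibitem{Ro} P. Rowley, Finite groups admitting a fixed-point-free automorphism group, \emph{J. Algebra} \textbf{174} (1995), 724--727.

\bibitem{TV} H.P. Tong-Viet, Extremely closed subgroups and a variant on Glauberman's $Z^*$-theorem, \emph{Pacific J. Math.} \textbf{329} (2024), 303--325.

\bibitem{V1} E.P. Vdovin, Carter subgroups of finite groups, \emph{Siberian Adv. Math.} \textbf{19} (2009), 24--74.

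\bibitem{V2} E.P. Vdovin, On the structure of groups possessing Carter subgroups of odd order, \emph{Algebra Logic} \textbf{54} (2015), 105--107; arXiv:1503.08907.

\end{thebibliography}

\end{document}
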